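\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of Markov partitions for carpet rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Rees: a rational map with Sierpi\'nski
carpet Julia set and no critical points in the Julia set has a Markov partition
bounded by a finite graph, invariant under the map itself. The passage from an
iterate to the map uses shadowing and the deletion of countably many points, and
needs no distortion estimates. The original statement fails in some degenerate
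cases, and we correct it.
\end{abstract}
\maketitle

\section{Construction of invariant graphs}\label{s1}

Our purpose is to give a short proof of Rees's construction of Markov partitions
\cite[Theorem 1.1]{R1}, stated below as Theorem \ref{main}. The theorem has two
parts. The first gives a finite graph invariant under an iterate $f^N$, and is
proved in this section. The second, which takes most of the work in \cite{R1},
gives a finite graph invariant under $f$. We obtain it in Section \ref{s2} from a
general result about finite unions of loops (Theorem \ref{union}). Section
\ref{s3} shows why the original statement has to be amended. We do not revisit
the results of \cite{R1} on parameter space.

Rational maps have degree at least two. Distances are spherical unless we say
otherwise. A \emph{loop} is a simple closed curve. A \emph{graph} is finite,
connected and embedded in $\Cb$, and its \emph{faces} are the components of its
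complement. Isotopies are ambient and start at the identity. An
\emph{$\eps$-isotopy} keeps each point within $\eps$ of its initial position. To
\emph{fix} a set means to fix it pointwise. A Fatou component is
\emph{postcritical} if it contains $f^n(c)$ for some critical point $c$ and some
$n\ge1$.

\begin{definition}
A \emph{Markov partition} for $f$ is a finite cover of $\Cb$ by sets $P_i$ with
disjoint interiors, such that each $P_i$ is the closure of its interior and is a
union of components of the sets $f^{-1}(P_j)$.
\end{definition}

\begin{theorem}\label{main}
Let $f$ be a rational map whose critical points lie in the Fatou set, and whose
Fatou components have pairwise disjoint closed topological discs as closures.
Write $F_0$ for the union of the periodic Fatou components. Let $Z$ be a finite
set containing the parabolic periodic points, with $f(Z)\subset Z$. Let $G_0$ be a
trivalent graph, disjoint from $F_0\cup Z$, whose faces are Jordan domains, none
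containing two components of $F_0\cup Z$. Assume also the following.
\begin{itemize}
\item[(a)] The closure of a non-periodic Fatou component contains at most one
point of $Z$.
\item[(b)] There are points $z_F\in\overline F\setminus G_0$, one for each
postcritical component $F$, lying in different faces of $G_0$, with $z_F\in Z$
whenever $\overline F$ meets $Z$.
\end{itemize}

Given $\eps>0$, for all sufficiently large $N$ there is a graph
$G'\subset\Cb\setminus(\overline{F_0}\cup Z)$ with $G'\subset f^{-N}(G')$, obtained
from $G_0$ by an isotopy which is the identity outside finitely many Fatou
components, followed by an $\eps$-isotopy. Both isotopies fix $F_0\cup Z$, except
that if $G_0$ touches $\partial F_0$, the second also moves points, not in $Z$, of
an arbitrarily thin collar of $\partial F_0$.

With $G'$ and $N$ fixed, for every $\eps'>0$ there is a graph
$G\subset\Cb\setminus(\overline{F_0}\cup Z)$ with $G\subset f^{-1}(G)$ and the
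following properties.
\begin{enumerate}
\item $G$ lies in the $\eps'$-neighbourhood of $\bigcup_{i=0}^{N-1}f^{-i}(G')$.
\item Every loop of $G'$ is uniformly within $\eps'$ of a closed path in $G$, and
within Hausdorff distance $\eps'$ of a loop of $G$.
\item The faces of $G$ are Jordan domains. Their closures form a Markov partition
for $f$, and each contains at most one periodic Fatou component.
\end{enumerate}
\end{theorem}

Conditions (a) and (b), and the exception for the collar, do not appear in
\cite{R1}, but the theorem is false if any one of them is omitted (Section
\ref{s3}). Condition (a) is necessary for the conclusion. Condition (b) is
automatic when the critical values lie in $F_0$, which is tacitly assumed in the
proof of \cite[Lemma 1.4]{R1}. In other respects our statement is slightly
stronger. We need no smoothness of $G_0$ and no condition on intersections of its
closed faces, and the sets in the partition are closed discs.

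Graphs invariant under a high iterate go back to Farrell and Jones \cite{FJ}, for
expanding maps of surfaces. Related results were proved by Bonk and Meyer
\cite{BM} for expanding Thurston maps, by Gao, Ha\"{\i}ssinsky, Meyer and Zeng
\cite{GHMZ} for postcritically finite carpet maps, and by Cui, Gao and Zeng
\cite{CGZ} for postcritically finite rational maps. The present section follows
the same scheme: approximate a graph inside its own preimage, and iterate. We
carry out the iteration by the contraction principle. Moore's theorem is used to
deal with the Fatou components, as it is in \cite{GHMZ}.

The only earlier proof of the second part that we know is that of \cite{R1}. The
set $X=\bigcup_{i<N}f^{-i}(G')$ is invariant under $f$, but its branch points may
accumulate on a Cantor set \cite{R2}. Rees analyses nested arcs in $X$, encloses
them in small sets, and controls the subsequent construction by quasi-arc and
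distortion estimates. We keep her plan of cutting $X$ at a finite invariant set
and choosing a tree in each piece, but do not analyse the bad points at all.
Instead we enlarge $X$ by allowing every itinerary whose long blocks occur in $X$.
The key observation (Lemma \ref{hull}) is that the enlarged pieces still meet only
at the cutting points. Trees are then obtained by deleting a finite set and its
preimages. The coding by shadowing is that of Bowen \cite{Bo}, and a similar
enlargement of zero-dimensional hyperbolic sets appears in Anosov \cite{An}.
Spanning trees in finitely ramified self-similar sets are used, for example, in
\cite{RWY}.

The following consequence, which is \cite[Corollary 1.2]{R1}, needs no amendment.

\begin{corollary}
Every $f$ as in Theorem \ref{main} has a graph $G\subset f^{-1}(G)$ which misses
the closures of the periodic Fatou components, and has these components in
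different faces. The closed faces form a Markov partition.
\end{corollary}

\begin{proof}
Let $Z$ be the set of parabolic periodic points, so that (a) holds. There are
finitely many postcritical components, and their closures are disjoint discs.
Choose $G_0$ to have these discs in different faces, and apply Theorem \ref{main}.
\end{proof}

\subsection{Standard facts}
From now on $f$ is as in Theorem \ref{main}, $J$ is its Julia set, and $P$ is the
closure of the union of the forward orbits of the critical values. For the
dynamical background see \cite{Mi}.
\begin{itemize}
\item[(D1)] Given $\rho>0$, for all large $n$ we have $f^n(B(x,\rho))\supset J$
for every $x\in J$. Hence the Fatou components are Jordan domains. For if a Julia
point were interior to the closure of a component, some component would have $J$
in its closure, so would be the only one, and would be dense.
\item[(D2)] By Sullivan's theorem and the classification of periodic components,
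$P\cap J$ consists of parabolic periodic points. The boundary of a rotation domain
would lie in $P$, so there is no such domain. Thus $P$ is countable. The
postcritical components are finite in number, are mapped among themselves, and
include the periodic ones. Their closures cover $P$.
\item[(D3)] On a simply connected domain disjoint from $P$, the derivatives of the
branches of $f^{-n}$ tend to $0$ as $n\to\infty$, uniformly on compact sets and
over all branches \cite[Shrinking Lemma]{LM}. So the lifts of an arc or closed
disc disjoint from $P$ shrink uniformly. Every non-postcritical component is a
lift of one of the finitely many non-postcritical components with postcritical
image. Hence the diameters of the Fatou components tend to $0$.
\item[(D4)] There are at least three postcritical components. Otherwise the
complement of their union is a closed disc or annulus. Its preimage under $f^n$ is
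connected and is an unbranched cover, so is again a disc or annulus. Then there
are at most two Fatou components, whose disjoint closures cover $\Cb$. This is
impossible.
\end{itemize}
We also use the Schoenflies theorem and three facts of plane topology.
\begin{itemize}
\item[(T1)] (Moore's theorem, in the form of strong shrinkability
\cite[\S\S5, 13, 25]{Da}.) Let $q:\Cb\to\Sigma$ be the quotient map which collapses
to points the members of a family of disjoint closed discs with diameters tending
to $0$. If $E$ is compact and misses these discs, then $q$ is a uniform limit of
homeomorphisms $\Cb\to\Sigma$ which agree with $q$ on $E$.
\item[(T2)] (\cite[Theorem 1.1 and Lemma 3.2]{Ya}.) Let $E$ be a finite union of
disjoint closed discs and points, and let $\eps>0$. Any homeomorphism which fixes
$E$ and is close enough to the identity is the end of an $\eps$-isotopy fixing
$E$. If $K$ is a graph disjoint from $E$, any embedding $K\to\Cb$ close enough to
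the inclusion extends to such a homeomorphism.
\item[(T3)] Suppose that a closed path in a graph is uniformly close enough to a
given loop $\omega$. Then it winds once round a thin annular neighbourhood of
$\omega$, so its image contains a loop which does the same. That loop is close to
$\omega$ in the Hausdorff metric.
\end{itemize}

Call a graph \emph{separating} if it misses the closure of every Fatou component,
and its faces are Jordan domains, none containing two postcritical components.

\begin{lemma}\label{bury}
For any $\eps>0$, two isotopies as described in Theorem \ref{main} carry $G_0$ to a
separating graph $K$ disjoint from $Z$.
\end{lemma}

\begin{proof}
By (T2), choose $\delta>0$ so that any homeomorphism fixing $\overline{F_0}\cup Z$
and moving points less than $\delta$ is the end of an $\eps/2$-isotopy fixing that
set. Let $\mathcal E$ be the finite set of Fatou components which are
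postcritical, or have diameter at least $\delta$, or have a point of $Z$ in their
closure.

For $F\in\mathcal E$, take a topological coordinate $\zeta$ near $\overline F$ in
which $\overline F$ is the closed unit disc. We require $G_0$ to miss the origin
and the radii ending in $Z\cap\partial F$. If $F$ is postcritical, the origin is to
lie in the face containing $z_F$. If $F$ is non-periodic and contains a point of
$Z$, the origin is to be that point. For periodic $F$ any coordinate will do.
Otherwise, by (a) and (b), there is at most one distinguished point in
$\overline F$, and we put the origin at it or next to it.

Let $t>0$ be small. The first isotopy pushes radially outwards in each
non-periodic $F\in\mathcal E$, until the graph misses $\{|\zeta|\le1-t\}$. Next, for
each $F\in\mathcal E$ whose closure meets the graph, push radially within
$\{1-2t<|\zeta|<1+2t\}$ until the graph misses $\overline F$. The graph avoids
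sectors round the chosen radii, so this can be done fixing $Z$. For small $t$ it is
an $\eps/2$-isotopy. The resulting graph $K_0$ misses
$E=Z\cup\bigcup_{F\in\mathcal E}\overline F$. Since the origins have not moved, the
postcritical components lie in different faces of $K_0$.

Let $q:\Cb\to\Sigma$ collapse the closures of the components not in $\mathcal E$,
and let $\Delta$ be the countable set of their images. By (T1) there is a
homeomorphism $\phi$ close to $q$ and equal to $q$ on $E$. Among homeomorphisms of
$\Sigma$ fixing $q(E)$, those which move $\phi(K_0)$ off a given point of $\Delta$
form an open dense set. So by Baire's theorem we may assume that
$\phi(K_0)\cap\Delta=\emptyset$. By (T1) again, there is a homeomorphism $\theta$
close to $q$ and equal to $q$ on $E\cup q^{-1}(\phi(K_0))$.

The homeomorphism $h=\theta^{-1}\circ\phi$ fixes $E$, and
$K=h(K_0)=q^{-1}(\phi(K_0))$ is separating. The map $q\circ h$ can be made
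arbitrarily close to $q$, and the fibres of $q$ have diameter less than $\delta$.
By compactness, we can therefore make $h$ move points less than $\delta$. Then $h$
is the end of an $\eps/2$-isotopy fixing $\overline{F_0}\cup Z$.
\end{proof}

\begin{lemma}\label{faces}
If $K$ is a separating graph, so is $f^{-n}(K)$ for each $n$. Given $\rho>0$, for
all large $n$, any closed face of $f^{-n}(K)$ which contains a point $x\in K$ has
its boundary in $B(x,\rho)$.
\end{lemma}

\begin{proof}
In each face $U$ of $K$ choose a Fatou component $F$, taking the postcritical one
if there is one. The closed annulus $\overline U\setminus F$ contains no critical
value of $f^n$. If $U'$ is a component of $f^{-n}(U)$, then
$\overline{U'}\setminus f^{-n}(F)$ is a connected cover of this annulus, and hence
an annulus. So $U'$ is a Jordan domain containing exactly one component $F'$ of
$f^{-n}(F)$. Only $F'$ can be a postcritical component in $U'$. This proves the
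first statement.

Join $\partial U$ to $\partial F$ by an arc $\beta\subset\overline U\setminus F$
disjoint from $P$. Lifting paths in $\partial U\cup\beta$ and using (D3), we find
$\delta_n\to0$ such that $\partial U'$ lies within $\delta_n$ of $\overline{F'}$,
for all $U'$. By (D1), we may also assume that $f^{-n}(K)$ comes within $\delta_n$
of every point of $J$. So if $x\in K\cap\overline{U'}$, then $\partial U'$ comes
within $\delta_n$ of $x$, and $\overline{F'}$ comes within $2\delta_n$ of $x$. But
the finitely many components of diameter at least $\rho/2$ are at a positive
distance from $K$. Hence, for large $n$, we have $\diam F'<\rho/2$ and
$\partial U'\subset B(x,\rho)$.
\end{proof}

\begin{lemma}\label{approx}
Let $K$ be a trivalent separating graph and $\delta>0$. For all large $N$ there is
an embedding $e_1:K\to f^{-N}(K)$ within $\delta$ of the inclusion.
\end{lemma}

\begin{proof}
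Subdivide $K$ into arcs $\sigma$ of diameter less than $\delta/10$. Write $K$ as a
union of disjoint small closed stars $T_v$ round the vertices of the subdivision,
and disjoint closed arcs $I_\sigma\subset\sigma$ joining these stars. For each of
these sets $A$, let $A^*$ be the union of the boundaries of the closed faces of
$f^{-N}(K)$ which meet $A$. Then $A^*$ is a connected subgraph of $f^{-N}(K)$. By
Lemma \ref{faces}, for large $N$ it lies within $\delta/10$ of $A$, and $A^*$ meets
$B^*$ if and only if $A$ meets $B$.

If $\sigma$ joins $v$ to $w$, choose an arc in $I_\sigma^*$ from $T_v^*$ to $T_w^*$
which meets these two sets only at its endpoints. In each $T_v^*$, choose a minimal
tree joining the two or three endpoints so obtained. The union of these arcs and
trees is the image of an embedding of $K$ which takes $\sigma$ into
$T_v^*\cup I_\sigma^*\cup T_w^*$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for an iterate}\label{iterate}
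Let $K$ be given by Lemma \ref{bury}, with $\eps/2$ in place of $\eps$. Take a
small $r>0$ such that $K$ is at distance more than $4r$ from $P$, and the vertices
of $K$ are more than $2r$ apart. Every loop of $K$ contains two vertices. So, for
small $\delta<r/10$, any $x,y\in K$ with $d(x,y)\le4\delta$ are joined by a unique
arc $[x,y]\subset K$ of diameter less than $r$. Take $N$ large enough for Lemma
\ref{approx}, and so that all branches of $f^{-N}$ on the balls $B(z,2r)$, $z\in K$,
contract distances by a factor of at least $2$.

Put $g=f^N\circ e_1:K\to K$. Let $S_x$ be the branch of $f^{-N}$ on $B(g(x),2r)$
taking $g(x)$ to $e_1(x)$. The formula
\[(\Psi e)(x)=S_x\bigl(e(g(x))\bigr)\]
defines a contraction $\Psi$ of the space of continuous maps $e:K\to\Cb$ within
$2\delta$ of the inclusion. Its fixed point $e$ satisfies $f^N\circ e=e\circ g$. So
$G'=e(K)$ satisfies $f^N(G')\subset G'$.

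We claim that if $e(x)=e(y)$, then $e$ is constant on $[x,y]$. We have
$e(g(x))=e(g(y))$, and $S_x$ and $S_y$ agree at this point, hence wherever both are
defined. So $\alpha=S_x([g(x),g(y)])$ is an arc of $f^{-N}(K)$ from $e_1(x)$ to
$e_1(y)$. It has diameter less than $r/2$ and contains at most one vertex of
$f^{-N}(K)$. As $e_1(K)$ has no free ends, it is a union of edges of $f^{-N}(K)$,
and therefore contains $\alpha$. The arc $e_1^{-1}(\alpha)$ has diameter less than
$r$, so it is $[x,y]$. Thus $e_1=S_x\circ g$ on $[x,y]$, and
\[e([x,y])=S_x\bigl(e([g(x),g(y)])\bigr).\]
The supremum of $\diam e([x,y])$ over all pairs with $e(x)=e(y)$ is therefore at
most half of itself, and the claim follows.

Consequently $e$ maps each edge monotonically onto an arc, and these arcs meet only
at the images of common vertices. A monotone map onto an arc is a uniform limit of
homeomorphisms with the same endpoints. So $G'$ is the image of an embedding of $K$
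within $3\delta$ of the inclusion. If $\delta$ is small, (T2) gives an
$\eps/2$-isotopy from $K$ to $G'$ fixing $Z$ and the closures of the postcritical
components. This proves the first part of the theorem. Since $G'$ misses
$\overline{F_0}$ and is invariant under $f^N$, it misses the closure of every Fatou
component. So $G'$ is separating. \qed

\section{Passage from the iterate to the map}\label{s2}

The second part of Theorem \ref{main} will follow from the next result.

\begin{theorem}\label{union}
Let $X\subset\Cb\setminus P$ be a continuum without cut points, which is a union of
finitely many loops and satisfies $f(X)\subset X$. For every $\eps'>0$ there is a
graph $G$ in the $\eps'$-neighbourhood of $X$, whose faces are Jordan domains, such
that $f(G)\subset G$ and every loop in $X$ is uniformly within $\eps'$ of a closed
path in $G$.
\end{theorem}

Until the end of its proof we use the hyperbolic metric of $\Cb\setminus P$, which
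exists by (D4) and is comparable to the spherical metric near $X$. We have
$f^{-1}(P)\supsetneq P$, since otherwise $P$ would contain $J$. By the Schwarz
lemma, $f$ strictly expands this metric on $\Cb\setminus f^{-1}(P)$, which contains
$X$. So there are $\lambda>1$ and $r>0$ with the following property.
\begin{itemize}
\item[(E)] If $x$ is within $r$ of $X$, then $f$ multiplies distances in $B(x,r)$ by
at least $\lambda$, and $f(B(x,r))\supset B(f(x),r)$.
\end{itemize}
In particular, an orbit which stays within $r$ of an orbit in $X$ coincides with it.
Fix $0<\eta<r/10$, to be specified in \ref{finish}. We shall often use the fact
that connected open subsets of a locally connected continuum, such as $X$, are
arcwise connected. For this and other elementary continuum theory see \cite{Na}.

Let $R$ be the set of points of $X$ having a neighbourhood in $X$ which is an open
arc. We begin by cutting $X$ at points of $R$.

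\begin{lemma}\label{cut}
There are finite sets $V_0\subset V\subset R$ and an integer $k\ge1$, with
$f(V)\subset V$, $f(V_0)=V_0$ and $f^k(V)\subset V_0$, such that the components of
$X\setminus V$ have diameter at most $\eta$. Moreover, each point of $V_0$ is
adjacent to two different components, each an open arc with just one other boundary
point.
\end{lemma}

\begin{proof}
If $x\in X$ and $f(x)\in R$, then $x\in R$. This is because $f$ is injective near
$x$, and $x$ is interior to an arc of $X$.

Next, every nondegenerate continuum in $X$ meets $R$. Write $X$ as a finite union
of arcs $\alpha_i$. A nondegenerate continuum not contained in $\alpha_i$ has a
nondegenerate subcontinuum disjoint from $\alpha_i$. Treating the $\alpha_i$ in
turn, we reach a nondegenerate subcontinuum which, for each $i$, is either
contained in $\alpha_i$ or disjoint from it. This is an arc whose interior points
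lie in $R$.

It follows that there is a finite family $\mathcal I$ of arcs in $R$ such that every
continuum in $X$ of diameter at least $\eta$ contains a member of $\mathcal I$.
Indeed, given such a continuum $C$, take three consecutive short arcs in $R$, with
a point of $C$ interior to the middle one. Any continuum close to $C$ in the
Hausdorff metric contains one of the two outer arcs. The continua in question form
a compact set, so finitely many arcs suffice.

By (E), any arc in $X$ has a subarc which some $f^n$, $n\ge1$, maps
homeomorphically onto a member of $\mathcal I$: iterate a short subarc until its
diameter first reaches $\eta$. Making such a choice for each member of $\mathcal I$
defines a map from $\mathcal I$ to itself. Each cycle of this map gives a periodic
point of $f$ in $R$, by the intermediate value theorem. Let $V_0$ be the union of
the orbits of these points. Then every arc in $X$ meets $\bigcup_nf^{-n}(V_0)$.

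The sets $X\cap f^{-k}(V_0)$ increase with $k$, and lie in $R$ by the first
paragraph. Let $V$ be one of them, with $k$ so large that $V$ meets every member of
$\mathcal I$, and has points close to each point of $V_0$ on both sides.
\end{proof}

We call the components of $X\setminus V$ \emph{pieces}. There are finitely many,
and the closures of different pieces meet only in $V$. The next lemma enlarges $X$
to a set which is locally backward invariant away from a finite set, without
creating new contacts between pieces.

\begin{lemma}\label{hull}
For each piece $A$ there is a compact set $H_A\supset\overline A$, lying within
$\eta$ of $A$, such that the union $H$ of these sets satisfies $f(H)\subset H$ and
the following hold.
\begin{enumerate}
\item $H_A\cap H_{A'}\subset\overline A\cap\overline{A'}$ whenever $A\ne A'$.
\item There is a finite set $W$, with $V\subset W\subset H$ and $f(W)\subset W$,
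such that $H\setminus W$ is open in $f^{-1}(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\ge k$ be large. Call a sequence of pieces $\underline A=(A_n)_{n\ge0}$
\emph{admissible} if for each $n$ there is $y_n\in X$ with
\[f^i(y_n)\in A_{n+i}\qquad(0\le i\le M).\]
The admissible sequences form a subshift of finite type. By (E),
$d(f(y_n),y_{n+1})\le\lambda^{1-M}\eta$. Put $\tau=\lambda^{1-M}\eta/(\lambda-1)$,
and assume that $\tau<\eta$. The local inverse of $f$ at $y_n$ maps
$\overline B(y_{n+1},\tau)$ into $\overline B(y_n,\tau)$. So there is a point
$x=\pi(\underline A)$ with $d(f^n(x),y_n)\le\tau$ for all $n$. By (E), it is the only
point with $d(f^n(x),A_n)\le\eta$ for all $n$, and $\pi$ is continuous and
semiconjugates the shift to $f$.

Let $H_A$ be the image under $\pi$ of the admissible sequences beginning with $A$.
All but countably many points of $A$ have orbits avoiding $V$, and each such point
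is the image of its own itinerary. So $\overline A\subset H_A$.

We prove (1). For $v\in V$, fix an open arc $I_v$ which is a neighbourhood of $v$ in
$X$ and contains no other point of $V$. Take it so small that $f^k$ maps the two
halves of $I_v\setminus\{v\}$ into the two different pieces adjacent to $f^k(v)$.
Suppose that $x=\pi(\underline A)=\pi(\underline A')$ with $A_0\ne A_0'$. The
corresponding points $y_0\in A_0$ and $y_0'\in A_0'$ are within $\tau$ of $x$. By
compactness, taking $M$ large forces $x$, $y_0$ and $y_0'$ to be as near as we
please to a point $v\in\overline{A_0}\cap\overline{A_0'}$. Since $y_0$ and $y_0'$
are in different pieces, they are in different halves of $I_v$. Hence $A_k\ne A_k'$.

The same argument now applies to the sequences shifted by $k$. It puts $f^k(x)$
equally near a point of $V$, which can only be $f^k(v)$. By induction, $f^{jk}(x)$ is
near $f^{jk}(v)$ for every $j$. So $d(f^n(x),f^n(v))<r$ for all $n$, and $x=v$.

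For (2), put $W=H\cap f^{-M}(V)$, and let $x=\pi(\underline A)\in H\setminus W$. For
$1\le i\le M$ we have $f^i(x)\notin V$, so by (1) this point lies in $H_{A_i}$ and in
no other $H_A$. Let $x'\in f^{-1}(H)$ be close enough to $x$. Then any admissible
sequence $\underline B$ with $\pi(\underline B)=f(x')$ begins with $A_1,\dots,A_M$.
Hence $A_0\underline B$ is admissible. Its image under $\pi$ is a preimage of
$f(x')$ in $H_{A_0}\subset B(x,r)$. As $f$ is injective on that ball, this preimage is
$x'$. So $x'\in H$.
\end{proof}

Write $\widehat H$ and $\widehat W$ for the sets just constructed. From now on $H$
denotes the component of $\widehat H$ containing $X$, and $W=H\cap\widehat W$. Both
are forward invariant. Put $W_1=H\cap f^{-1}(W)$. We call the components of
$H\setminus W$ \emph{cells}. A connected subset of $H\setminus V$ lies in a single
$H_A$, so cells have diameter at most $3\eta$. Neighbourhoods and boundaries will
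now be taken in $H$.

\begin{lemma}\label{top}
\begin{enumerate}
\item Every subcontinuum of $H$ is locally connected.
\item Each $w\in H\cap\bigcup_nf^{-n}(W)$ has arbitrarily small neighbourhoods
$L=L_+\cup L_-$, where $L_\pm$ is closed and $\partial L_\pm\subset\{w,w_\pm\}$ for
some points $w_\pm\ne w$. In particular $\partial L\subset\{w_+,w_-\}$.
\item Each component $Q$ of $H\setminus W_1$ is mapped by $f$ onto a cell, and $f$ is
injective on $\overline Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in H$, the union of the sets $H_A$ containing $f^n(x)$ is a neighbourhood of
$f^n(x)$ in $\widehat H$, with boundary in $V$. Pull it back along the orbit of $x$,
and intersect with $H$. Since $H\subset f^{-n}(\widehat H)$, this gives a closed
neighbourhood of $x$ with finite boundary, of radius at most $\lambda^{-n}r$. Any
subcontinuum meets such a neighbourhood in finitely many components, because each
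component reaches the boundary unless it is the whole subcontinuum. This gives (1).

If $u\in V_0$ and $A_\pm$ are the two pieces adjacent to $u$, then the sets
$H_{A_\pm}$ have the boundary properties in (2), and together form a neighbourhood
of $u$, by Lemmas \ref{cut} and \ref{hull}(1). For $w$ as in (2) we have
$f^n(w)\in V_0$ for all large $n$, and we pull back as before.

For (3), let $x\in Q$, let $C$ be the cell containing $f(Q)$, and let $S$ be the
inverse of $f|B(x,r)$. Then $S(C)$ is a connected subset of
$f^{-1}(\widehat H)\setminus\widehat W$ containing $Q$. By Lemma \ref{hull}(2),
$\widehat H\setminus\widehat W$ is open and closed in that set. So $S(C)$ lies in
$\widehat H$, hence in $H\setminus W_1$, and $S(C)=Q$. Injectivity follows from (E).
\end{proof}

We now break all the small loops of $H$, in an invariant way.

\begin{lemma}\label{tree}
There is a graph $G^*$ with $W\subset G^*\subset H$ and $f(G^*)\subset G^*$, such that
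any two points of $W$ in the closure of a cell $C$ are joined by an arc in
$G^*\cap\overline C$.
\end{lemma}

\begin{proof}
Choose a subset $\Phi$ of the finite set $W_1\setminus W$, maximal subject to
$C\setminus\Phi$ being connected for every cell $C$. Put
\[\Phi_n=H\cap\bigcup_{0\le j<n}f^{-j}(\Phi),\qquad Y=H\setminus\bigcup_n\Phi_n.\]
Then $W\subset Y$ and $f(Y)\subset Y$.

\smallskip
\emph{There is no loop in $Y\setminus W$.} Such a loop $\omega$ would lie in
$C\setminus\Phi$ for some cell $C$. Suppose that it passes through a point $w\in W_1$.
Let $a,b$ be other points of $C\setminus\Phi$, and join them by an arc in that set. Take
a neighbourhood $L$ of $w$ as in Lemma \ref{top}(2), excluding $a$, $b$ and some point
of $\omega$. Then $\omega$ contains both $w_+$ and $w_-$. If the arc passes through
$w$, it meets one of these points before $w$ and the other after, so it can be
diverted along $\omega\setminus\{w\}$. Thus $C\setminus(\Phi\cup\{w\})$ is connected,
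contrary to maximality. So $\omega$ misses $W_1$, and $f(\omega)$ is again a loop in
$Y\setminus W$. Repeating, all the iterates of $\omega$ lie in cells, which
contradicts (E).

\smallskip
\emph{Distinct points $a,b\in W\cap\overline C$ are joined by an arc in
$Y\cap\overline C$.} We first show by induction on $n$, for all cells at once, that
there is an arc $\gamma_n$ from $a$ to $b$ with interior in $C\setminus\Phi_n$. For
$n=1$, the set $(C\setminus\Phi)\cup\{a,b\}$ is connected, and is open in the locally
connected continuum $\overline C$. For the inductive step, cut $\gamma_1$ at the
points of $W_1$. These points lie neither in $\Phi$ nor in $f^{-1}(\Phi_n)$. Each
resulting subarc has its interior in a component $Q\subset C$ of $H\setminus W_1$. By
Lemma \ref{top}(3) and the inductive hypothesis for $f(Q)$, we can replace it by an
arc with the same endpoints and with interior in $Q\setminus f^{-1}(\Phi_n)$. The
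resulting path contains a suitable arc $\gamma_{n+1}$.

Let $\Gamma\subset\overline C$ be the Hausdorff limit of a subsequence of the
$\gamma_n$. For $w\in H\setminus Y$, take $L$ as in Lemma \ref{top}(2), excluding $a$
and $b$. An arc from $a$ to $b$ which meets $L_\pm\setminus\{w_\pm\}$ must pass through
$w$, since it cannot both enter and leave $L_\pm$ at $w_\pm$. So, for large $n$,
$\gamma_n$ misses the neighbourhood $L\setminus\{w_+,w_-\}$ of $w$. Hence
$\Gamma\subset Y$. By Lemma \ref{top}(1), the continuum $\Gamma$ contains an arc from
$a$ to $b$.

\smallskip
Now let a \emph{link} be an arc in $Y$ which meets $W$ in exactly its two endpoints,
and let $G^*$ be the union of all links. An arc in $Y$ with endpoints in $W$ is a
union of links. This applies to the arcs just constructed. It also applies to the
image of any link, since a link lies in the closure of a cell, where $f$ is
injective. So $f(G^*)\subset G^*$. Any two points of $W$ are joined by an arc in $H$,
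and hence, one cell at a time, by a path in $G^*$. So $G^*$ is connected and
contains $W$.

It remains to check finiteness. An arc in $Y\setminus W$ is determined by its
endpoints, as this set has no loops. Given distinct $a,b\in W$, take small
neighbourhoods of them with at most two boundary points each. Trim each link from
$a$ to $b$ at its first point on the boundary round $a$, and its last point on the
boundary round $b$. At most four different arcs result. As the neighbourhoods are
arbitrarily small, there are at most four links from $a$ to $b$. Finally, the
intersection of two links with $Y\setminus W$ is connected or empty. So the union of
the finitely many links is a finite graph.
\end{proof}

\subsection{Proof of Theorem \ref{union}}\label{finish}
Cutting at the points of $W$ and using Lemma \ref{tree}, we can replace any arc in $H$
with endpoints in $W$ by a path in $G^*$ with the same endpoints, uniformly within
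$3\eta$ of it. Likewise, every loop in $X$ is uniformly within $3\eta$ of a closed
path in $G^*$, which may be constant if the loop meets $W$ at most once. So $G^*$ has
all the required properties, except that it may have cut points. We remove these by
pruning.

Fix a loop $\omega_0\subset X$, and take
$0<\rho<\min(r/10,\ \diam\omega_0/20,\ \eps'/2)$. For each point $x$, the set
$X\setminus\{x\}$ is connected and locally connected. By compactness there is
$0<\delta<\rho$ such that, for every $x$, any two points of $X\setminus B(x,\rho/2)$
are joined by an arc in $X\setminus B(x,\delta)$. Now choose $\eta<\delta/24$, and so
small that (T3), applied to $\omega_0$, gives a loop in $G^*$ of diameter greater than
$10\rho$.

Every point of $G^*$ is joined to $V$ by a path in $G^*$ of diameter at most $12\eta$.
To see this, follow a link to $W$, take an arc in $H$ from there as far as its first
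point in $V$, and replace that arc as above. It follows, by the choice of $\delta$,
that any two points of $G^*\setminus B(x,\rho)$ are joined in $G^*\setminus\{x\}$.

Let $G$ be the maximal subgraph of $G^*$ without cut points which contains the large
loop. Its faces are Jordan domains. Each component of $G^*\setminus G$ is attached to
$G$ at a single point $x$, and by the last paragraph it lies in $B(x,\rho)$.
Collapsing these components retracts $G^*$ onto $G$, moving points less than $\rho$.
So every loop in $X$ is within $3\eta+\rho<\eps'$ of a closed path in $G$.

Finally let $y\in G$. Any two points of $G$ lie on a common loop of $G$. So $y$ lies on
an arc in $G\cap\overline B(y,3\rho)$ with both ends at distance $3\rho$ from $y$. By (E),
its image is an arc in $G^*$ through $f(y)$, with both ends at distance at least
$3\rho$ from $f(y)$. If $f(y)$ were in a component of $G^*\setminus G$, this arc would
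pass twice through the point of attachment. Hence $f(G)\subset G$. \qed

\subsection{Proof of Theorem \ref{main} for $f$}
Let $G'$ be as in \ref{iterate}, and put $X=\bigcup_{i=0}^{N-1}f^{-i}(G')$. Then
$f(X)\subset X$, and $X$ misses the forward invariant set $\overline{F_0}\cup Z\cup P$.
By Lemma \ref{faces}, each $f^{-i}(G')$ is a separating graph. So it is a finite union
of loops and has no cut point.

We claim that $G'$ and $f^{-1}(G')$ share at least two points. If not, then apart from
at most one point, $G'$ lies in a single face $U_1$ of $f^{-1}(G')$, and $f^{-1}(G')$
lies in a single face $U_0$ of $G'$. All the other faces of $G'$ then lie in $U_1$. So
$U_0$ and $U_1$ together contain all the postcritical components, and each contains at
most one. This contradicts (D4). Taking preimages, consecutive graphs $f^{-i}(G')$
share at least two points. Hence $X$ is connected and has no cut point.

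Apply Theorem \ref{union}, decreasing $\eps'$ as necessary. The graph $G$ misses
$\overline{F_0}\cup Z\cup P$ and satisfies (1). It satisfies (2) by (T3), as $G'$ has
only finitely many loops. Two periodic Fatou components are separated by a loop of
$G'$, and hence by a nearby closed path in $G$. So they lie in different faces of $G$.

If $U$ is a face of $G$, then $\overline U$ is a closed disc with no critical value on
its boundary. So the components of $f^{-1}(\overline U)$ are closures of faces of
$f^{-1}(G)$. Since $G\subset f^{-1}(G)$, each closed face of $G$ is a union of closed
faces of $f^{-1}(G)$. This proves (3). \qed

\section{Necessity of the amendments}\label{s3}

\subsection{Condition (a)}
Suppose that $F$ is non-periodic and $\overline F$ contains two points $z,z'$ of $Z$.
They are different components of $F_0\cup Z$, so they lie in different faces of $G_0$,
and hence of $G'$. But a graph invariant under $f^N$ and disjoint from $F_0$ lies in
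$J$. So $G'$ misses the connected set $F\cup\{z,z'\}$, a contradiction.

\subsection{Condition (b)}
The map $f(z)=z^2-1/(16z^2)$ has a Sierpi\'nski carpet as Julia set \cite{De}. All its
critical orbits land at $\infty$, so it has just one periodic Fatou component. Take
$Z=\emptyset$, and let $G_0$ be a small smooth tetrahedral graph inside a
non-postcritical component $F$. All the hypotheses of \cite[Theorem 1.1]{R1} hold. Let
$D$ be a closed disc neighbourhood of $\overline F$ disjoint from $P$. For small $\eps$,
the two isotopies keep the graph in $D$. If $G'\subset f^{-N}(G')$, then $G'$ lies in a
single component of $f^{-nN}(D)$ for every $n$. This contradicts (D3).

When (b) fails, we can choose the points $z_F$ and add edges to $G_0$ until they lie in
different faces. Theorem \ref{main} then applies to the enlarged graph. So $G_0$ is
still carried, by isotopies of the stated kind, onto a subgraph of a graph $G'$
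invariant under $f^N$, and all the assertions about $G$ hold for this $G'$.

\subsection{The collar}
Suppose that $G_0$ meets $\partial F_0$ in a single point $x$, which is not periodic.
An isotopy fixing $F_0$ also fixes $\partial F_0$, so we would have
$G'\cap\partial F_0=\{x\}$. But $f^N(G')\subset G'$ would then give $f^N(x)=x$.

\end{document}
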